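\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\stconn}{\mathsf{STCONN}}
\newcommand{\ed}{\mathsf{ED}}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\dfd}{\mathsf{DFD}}
\newcommand{\frontier}{n/2^{\Omega(\sqrt{\log n})}}

\title{Sublinear Catalytic Space from Points and Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Chmel, Dudeja, Kouck\'y, Mertz and Rajgopal that directed $s$-$t$ connectivity can be decided in polynomial time with $O(\log n)$ workspace and $\frontier$ catalytic space. We regard vertices as polynomials over a small field and sample them with a few independent random lines. No expanders are needed, and neither are a sparsified graph or a second recursion. The randomized version still uses $O(\log n)$ random bits, and its running time drops from $O(|E|\,n^{2+\eps})$ to $O((n+|E|)\,n^{1+\eps})$.

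The same subroutine gives a short proof of their companion theorem on Edit Distance, Longest Common Subsequence and Discrete Fr\'echet Distance.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Catalytic Computation}

A catalytic algorithm has a small private workspace and borrows a larger memory that already holds arbitrary data. It may write to the borrowed memory, but has to hand it back unchanged. Buhrman, Cleve, Kouck\'y, Loff and Speelman~\cite{BCKLS} introduced the model. Their results solve directed $s$-$t$ connectivity ($\stconn$) with logarithmic workspace and polynomially many borrowed bits. Cook and Pyne~\cite{CP} brought the number of borrowed bits down to $\tO(n)$.

\subsection{Sublinear-Space Polynomial-Time Algorithms}

Barnes, Buss, Ruzzo and Schieber~\cite{BBRS} solve $\stconn$ in polynomial time and ordinary space $\frontier$. Chmel, Dudeja, Kouck\'y, Mertz and Rajgopal~\cite{CDKMR} proved that all but $O(\log n)$ bits of this space can be catalytic. Building on Kiyomi, Horiyama and Otachi~\cite{KHO}, they obtained the same bounds for Edit Distance ($\ed$), Longest Common Subsequence ($\lcs$) and Discrete Fr\'echet Distance ($\dfd$).

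To our knowledge, theirs has been the only proof of the connectivity theorem. Edenhofer~\cite{Ede} independently found essentially the same recursive subroutine, but his trade-off needs $O(\log^{3/2} n)$ workspace at this amount of catalytic space. Chakraborty, Datta and Shandilya~\cite{CDS} extended the theorem to weighted distances, reusing the sparsification of~\cite{CDKMR}.

\subsection{Our Results}

We reprove Theorems 1.1 and 1.2 of~\cite{CDKMR} in the following form. Throughout, $\eps>0$ is an arbitrary constant. As in~\cite{CDKMR}, hidden constants may depend on it.

\begin{theorem}[Connectivity]\label{thm:stconn}
$\stconn$ on $n$-vertex graphs has a randomized algorithm with $O(\log n)$ random bits, $O(\log n)$ workspace and $\frontier$ catalytic space. It runs in time $O((n+|E|)\,n^{1+\eps})$, and hence in time $O(|E|\,n^{2+\eps})$. It accepts with probability at least $0.99$ if $t$ is reachable from $s$, and never accepts otherwise.

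There is also a deterministic polynomial-time algorithm with the same two space bounds.
\end{theorem}

\begin{theorem}[Sequence distances]\label{thm:other}
$\ed$, $\lcs$ and $\dfd$ have deterministic polynomial-time algorithms with $O(\log n)$ workspace and $\frontier$ catalytic space. The time is $O(n^{6+\eps})$ for $\ed$ and $\lcs$. It is $O(n^{4+\eps})$ for $\dfd$ when all distances lie in $\{0,\dots,\poly(n)\}$.
\end{theorem}

The bounds $O((n+|E|)\,n^{1+\eps})$ and $O(n^{6+\eps})$ are by-products of the simplification and do not appear in~\cite{CDKMR}. We prove every catalytic and pseudorandom ingredient. The deepest facts we assume are Chebyshev's inequality and Chebyshev's bound on the $K$-th prime.

\subsection{Proof Overview}

\subsubsection{The previous proof for \texorpdfstring{$\stconn$}{STCONN}}

The plan, due to~\cite{BBRS}, is to cross a long path in hops of length $\lambda=2^{\Theta(\sqrt{\log n})}$ between a few representative vertices. A hop is computed by a version of Savitch's recursion~\cite{Sav} that enumerates the color class of the midpoint. The recursion is made catalytic in~\cite{CDKMR} by the cancellation of Ben-Or and Cleve~\cite{BC}. We keep this plan and this subroutine, which we reprove as Lemma~\ref{lem:push}.

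The difficulty lies in the representatives. A random set would do, as in Ullman and Yannakakis~\cite{UY}, but we can store only $O(\log n)$ bits. In~\cite{CDKMR} the set is the union of the images of $\Theta(\log n)$ hash functions. Each function costs $\Theta(\log n)$ bits, so they are generated by a random walk on an explicit Ramanujan graph. The resulting multiset is unrelated to the color classes. It therefore gets its own weighted graph and its own recursion, and two ten-step programs move data between the different registers.

\subsubsection{Our approach for \texorpdfstring{$\stconn$}{STCONN}}

We sample whole color classes. View a vertex as a polynomial over a field of size $q=2^{\Theta(\sqrt{\log n})}$. Each point $(x,y)$ of the plane defines a class, consisting of the polynomials that pass through it. Our representatives are the classes on short pieces of a few random lines. This choice helps in two ways.

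\paragraph{Independent trials are affordable.}
A line costs only $O(\sqrt{\log n})$ bits, and its classes miss a given set of $\lambda$ vertices with probability $2^{-\Omega(\sqrt{\log n})}$. So $O(\sqrt{\log n})$ independent lines, costing $O(\log n)$ bits together, bring the failure probability below $1/n$.

The tools in this argument are classical. They are the small intersections of graphs of polynomials, as in Nisan and Wigderson~\cite{NW}, and the two-point sampling of Chor and Goldreich~\cite{CG}. Shrinking the universe before sampling is also a familiar way to save randomness; see, e.g.,~\cite{LLSZ}.

\paragraph{There is nothing to translate.}
The sampled objects are exactly those on which the recursion operates. We give each sampled class a register and repeatedly push flow from every register to every other. This is the sweep of Cook and Pyne~\cite{CP}, with classes in place of vertices. Like them, we work modulo a random number and read off the answer by comparing two runs.

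\subsubsection{\texorpdfstring{$\ed$, $\lcs$ and $\dfd$}{ED, LCS and DFD}}

As in~\cite{KHO,CDKMR}, we use the fact that short paths in a grid stay within a narrow band. A single application of Lemma~\ref{lem:push} covers both the inner and the outer procedure of~\cite{CDKMR}. We record path costs as exponents of a polynomial, as~\cite{CDS} do for distances. It is enough to test its coefficients for zero, so we never convert from Chinese remainder representation to binary.

\subsection{Future Work}

The deterministic connectivity algorithm tries every random string of the randomized one. We do not know whether the time $O((n+|E|)\,n^{1+\eps})$ can be reached deterministically in the same space.

\section{Preliminaries}

Logarithms are to base two, and $\tO$ hides factors polylogarithmic in $n$. We assume that $n$ is large in terms of $\eps$, since smaller inputs can be solved by brute force.

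\subsection{Catalytic Model}

We use the model of~\cite{CDKMR}: a random access Turing machine with a read-only input, a work tape and a \emph{catalytic tape}. The catalytic tape starts with arbitrary contents and must end with the same contents. The time bound, the space bounds and this restoration must hold for all initial contents and all random bits.

\subsection{Function Statements}

In $\stconn$ we are given the edge list of a directed graph $G=(V,E)$ on $V=\{0,\dots,n-1\}$, and must decide whether $t$ is reachable from $s$. We exclude the trivial cases $s=t$ and $E=\emptyset$.

The other three problems take sequences $x,y$ of lengths $n_1,n_2\le n$. Their \emph{alignment graph} has vertex set $\{0,\dots,n_1\}\times\{0,\dots,n_2\}$, with edges from $(i,j)$ to $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$. An \emph{alignment} is a path from $(0,0)$ to $(n_1,n_2)$. The diagonal edge into $(i,j)$ is a \emph{match} if $x_i=y_j$. We use the standard descriptions of the problems~\cite{WF,EM}:
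\begin{itemize}
\item $\ed(x,y)$ is the least number of edges other than matches in an alignment.
\item $\lcs(x,y)$ is the greatest number of matches in an alignment.
\item For points in a metric space, $\dfd(x,y)$ is the least $\theta$ such that some alignment enters only vertices $(i,j)$ with $i,j\ge1$ and $\mathrm{dist}(x_i,y_j)\le\theta$.
\end{itemize}
Symbols have $O(\log n)$ bits. As in~\cite{CDKMR}, distances are either integers supplied by an oracle or can be compared in logarithmic space.

\subsection{Modular Arithmetic}

\begin{proposition}[Chebyshev]\label{prop:primes}
For $K\ge2$, the first $K$ primes are all $O(K\log K)$. Hence, given $i\le K$, trial division finds the $i$-th prime in time $K^{3/2+o(1)}$ and space $O(\log K)$.
\end{proposition}

We also use the fact that a positive integer $a$ has at most $\log a$ prime divisors. The next lemma, proved in Appendix~\ref{app:cells}, lets us treat the catalytic tape as an array of \emph{cells} over $\F_p$.

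\begin{lemma}\label{lem:cells}
Let $M,p\le\poly(n)$ with $p$ prime. After a setup in time $\tO(M^2)$, we can simulate $M$ cells over $\F_p$ in $O(M\log n)$ catalytic space and $O(\log n)$ workspace, with time $\tO(1)$ per access. The cells have arbitrary initial values, and restoring these values restores the tape.
\end{lemma}

\section{Pushing Flow Between Classes}

Fix a directed graph on $\poly(n)$ vertices with nonnegative integer edge weights, and let $A$ be its weighted adjacency matrix. The weight of a walk is the product of its edge weights, so $A^{L}(u,v)$ is the total weight of the $u$--$v$ walks of length $L$. Give each vertex $v$ a \emph{slot} $\pi(v)\in\{0,\dots,N-1\}$.

\begin{definition}
A \emph{class} is a set of vertices with distinct slots. A \emph{register} is a row vector of $N$ cells. For classes $X,Y$, let $\calW_j[X,Y]$ be the $N\times N$ matrix with entry $A^{2^j}(u,v)$ at $(\pi(u),\pi(v))$ for all $u\in X$ and $v\in Y$, and with zeros elsewhere. A \emph{push} is an instruction
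\[
R'\gets R'+R\cdot\calW_j[X,Y]
\]
on two distinct registers $R,R'$. Its inverse subtracts the same vector.
\end{definition}

For $j\ge1$, a \emph{cut} for $(j,X,Y)$ is a list of disjoint classes whose union contains the midpoint of every walk of length $2^j$ from $X$ to $Y$. Grouping the walks by midpoint gives
\begin{equation}\label{eq:split}
\calW_j[X,Y]=\sum_{Z\text{ in the cut}}\calW_{j-1}[X,Z]\cdot\calW_{j-1}[Z,Y].
\end{equation}
This identity leads to the recursion of~\cite{CDKMR,Ede}, in which we allow the cuts to vary.

\begin{lemma}\label{lem:push}
Let $p\le\poly(n)$ be prime and $\ell=O(\log n)$. Expand $\calW_\ell[X,Y]$ recursively by~\eqref{eq:split}, using cuts of at most $C_j\ge1$ classes at level $j$. Suppose that the classes that occur have $O(\log n)$-bit names, and that in workspace $O(\log n)$ we can
\begin{itemize}
\item compute the length of the cut for $(j,X',Y')$, and any requested member, in time $\tO(1)$;
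\item list the edges from $X'$ to $Y'$, with their endpoints' slots and their weights modulo $p$, in time $T$.
\end{itemize}
Then $R'\gets R'\pm R\cdot\calW_\ell[X,Y]$ can be executed modulo $p$ in time $\tO(T\prod_{j=1}^{\ell}4C_j)$ and workspace $O(\log n+\sum_{j=1}^{\ell}\log(4C_j))$. It uses $\ell$ scratch registers, whose arbitrary contents are restored.
\end{lemma}

\begin{proof}
At level $0$, add $\pm A(u,v)\,R[\pi(u)]$ to $R'[\pi(v)]$ for each edge $(u,v)$ from $X$ to $Y$. At level $j\ge1$, let $S$ be the $j$-th scratch register. For each $Z$ in the cut, put $P=\calW_{j-1}[X,Z]$ and $Q=\pm\calW_{j-1}[Z,Y]$, and make four recursive calls:
\[
S\gets S+RP,\qquad R'\gets R'+SQ,\qquad S\gets S-RP,\qquad R'\gets R'-SQ.
\]
They restore $S$ and add $(S+RP)Q-SQ=RPQ$ to $R'$. Correctness follows from~\eqref{eq:split}.

There are $O(\prod_j 4C_j)$ calls in all. For each level, the stack holds only the index of $Z$ and which of the four calls is running. The arguments of the current call are recomputed from the stack in time $\tO(1)$.
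\end{proof}

A \emph{program} $\Pi$ is a sequence of pushes with a designated source cell and target cell. To define its \emph{value} $\val(\Pi)$, run it over the integers, starting with $1$ in the source cell and $0$ everywhere else, and take the final content of the target cell. The two-run trick of~\cite{CP} recovers this value on a full memory.

\begin{lemma}\label{lem:read}
On cells over $\F_p$ with arbitrary contents, we can compute $\val(\Pi)\bmod p$ and restore all cells by running $\Pi$ and its inverse twice each, with $O(\log p)$ extra workspace.
\end{lemma}

\begin{proof}
The program acts on the vector of all cells as a linear map $\Phi$. It is undone by running the inverse pushes in reverse order. Let $\tau$ be the initial contents and $e$ the unit vector of the source cell. Run $\Pi$, record the target cell, and undo $\Pi$. Then add $e$, do the same again, and subtract $e$. The two records differ by the target coordinate of $\Phi(\tau+e)-\Phi(\tau)=\Phi(e)$.
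\end{proof}

\section{STCONN via Polynomial Color Classes}

In this section we prove Theorem~\ref{thm:stconn}. Put a loop at every vertex of $G$, and let $A$ be the resulting $0/1$ adjacency matrix. Set
\begin{equation}\label{eq:params}
r=\Bigl\lceil\sqrt{(\eps/7)\log n}\,\Bigr\rceil,\qquad
\lambda=4^r,\qquad q=8^r,\qquad
k=\Bigl\lceil\frac{\log(200n)}{r}\Bigr\rceil .
\end{equation}
Then $k=O(\sqrt{\log n})$, $q^k\ge n$, and $k\lambda\le q=n^{o(1)}$. We represent $\F_q$ by $3r$-bit strings, using an irreducible polynomial over $\F_2$ found by exhaustive search in time $q^{O(1)}$ and space $O(r)$.

Identify a vertex $v$ with the polynomial of degree less than $k$ over $\F_q$ whose coefficients are the base-$q$ digits of $v$, the lowest digit being the constant term. Define
\[
\pi(v)=\lfloor v/q\rfloor,\qquad N=\lceil n/q\rceil,\qquad
V_{x,y}=\{v\in V: v(x)=y\}\quad\text{for }x,y\in\F_q .
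\]
A polynomial is determined by its nonconstant coefficients and its value at one point. Hence every $V_{x,y}$ is a class.

Let $I$ consist of the first $k\lambda$ elements of $\F_q$. A \emph{seed} is a tuple $\sigma=(a_1,b_1,\dots,a_k,b_k)\in\F_q^{2k}$, which takes $6rk=O(\log n)$ bits. Its \emph{hubs} are the $k^2\lambda$ classes
\[
V_{x,\;a_ix+b_i}\qquad(x\in I,\ 1\le i\le k),
\]
counted with repetition. The following lemma is proved in Section~\ref{sec:hit}.

\begin{lemma}\label{lem:hit}
Let $B$ be a set of $\lambda$ vertices. For a uniformly random seed, the probability that no hub meets $B$ is at most $1/(200n)$.
\end{lemma}

\subsection{Long Walks via Sweeping}

Form a list $Z_1,\dots,Z_h$ of $h=2k^2\lambda+2$ classes. It starts with $Z_1=V_{0,s(0)}$, continues with two copies of every hub, and ends with $Z_h=V_{0,t(0)}$. Give each $Z_i$ a register $R_i$. The program $\Pi_\sigma$ consists of $n$ identical rounds, each of which executes
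\[
\boxed{\;R_j\gets R_j+R_i\cdot\calW_{2r}[Z_i,Z_j]\quad\text{for all pairs }i\ne j\text{, in lexicographic order.}\;}
\]
These pushes follow walks of length $2^{2r}=\lambda$. The source cell is $R_1[\pi(s)]$ and the target cell is $R_h[\pi(t)]$.

\begin{lemma}\label{lem:long}
The program $\Pi_\sigma$ has the following properties.
\begin{enumerate}
\item If $t$ is not reachable from $s$, then $\val(\Pi_\sigma)=0$ for every $\sigma$.
\item If $t$ is reachable from $s$, then $\val(\Pi_\sigma)>0$ for all but a $1/200$ fraction of the seeds.
\item For every $\sigma$ we have $\val(\Pi_\sigma)\le2^D$, where $D=nh^2(1+\lambda\lceil\log n\rceil)=n^{1+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the run over the integers that defines the value. All cells are nonnegative and never decrease.

(1) By induction on the pushes, every nonzero cell of $R_i$ is the slot of a vertex of $Z_i$ that is reachable from $s$. The only vertex of $Z_h$ with slot $\pi(t)$ is $t$.

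(2) Fix a simple $s$--$t$ path. It has at most $n$ windows of $\lambda$ consecutive vertices. By Lemma~\ref{lem:hit} and a union bound, every window meets a hub, except with probability $1/200$. Suppose that every window does.

Let $u_0,\dots,u_g$, with $g<n$, consist of $s$, the interior vertices of the path that lie in hubs, and $t$, in path order. Consecutive ones are at most $\lambda$ edges apart, so the loops give $A^\lambda(u_{e-1},u_e)>0$ for $1\le e\le g$. Since each hub is listed twice, we can choose indices $i_0=1,i_1,\dots,i_g=h$ with $u_e\in Z_{i_e}$ and $i_e\ne i_{e-1}$. Round $e$ includes a push from $R_{i_{e-1}}$ to $R_{i_e}$. By induction, $R_{i_e}[\pi(u_e)]$ is positive after round $e$. For $e=g$ this is the target cell.

(3) The rows of $A^\lambda$ sum to at most $n^\lambda$. So each of the at most $nh^2$ pushes multiplies the sum of all cells by at most $1+n^\lambda\le2n^\lambda$.
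\end{proof}

\subsection{Short Walks via Recursion}

\begin{lemma}\label{lem:short}
Modulo a prime $p\le\poly(n)$, any push of $\Pi_\sigma$ or its inverse can be executed in time $(n+|E|)\,n^{6\eps/7+o(1)}$, with $O(\log n)$ workspace and $2r$ scratch registers.
\end{lemma}

\begin{proof}
The $q$ classes $V_{0,y}$ partition $V$, so they are a cut for every triple. We list the edges between two classes by scanning $E$ and the loops and evaluating the endpoints' polynomials, in time $T=\tO(n+|E|)$. Apply Lemma~\ref{lem:push} with $\ell=2r$ and $C_j=q$. Both bounds follow from $(4q)^{2r}=2^{6r^2+4r}=n^{6\eps/7+o(1)}$.
\end{proof}

\subsection{Final Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:stconn}]
Let $K$ be the least power of two that is at least $200D$. Using $O(\log n)$ random bits, choose a uniform seed $\sigma$ and, independently, a uniform prime $p$ among the first $K$ primes. Compute $\val(\Pi_\sigma)\bmod p$ by Lemmas~\ref{lem:read} and~\ref{lem:short}, and accept if it is nonzero. This always restores the catalytic tape.

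We apply Lemma~\ref{lem:long}. If $t$ is unreachable, we never accept. Otherwise the value is zero with probability at most $1/200$. A positive value has at most $D$ prime divisors, so $p$ divides it with probability at most $1/200$. Thus we accept with probability at least $0.99$.

We use $M=(h+2r)N=O(k^2\lambda n/q)=O(n\log n/2^r)$ cells. By Lemma~\ref{lem:cells}, the catalytic space is
\[
O(n\log^2 n/2^r)=\frontier .
\]
The seed, the prime and the loop counters fit in $O(\log n)$ workspace. Finding $p$, constructing $\F_q$ and setting up the cells take time $\tO(n^2)$. We then execute at most $4nh^2=n^{1+o(1)}$ pushes and inverse pushes. The total time is $O((n+|E|)\,n^{1+\eps})$, which is $O(|E|\,n^{2+\eps})$ because $|E|\ge1$.

The deterministic algorithm tries all $\poly(n)$ pairs $(\sigma,p)$ in the same space, and accepts if any of them accepts.
\end{proof}

\section{Hitting Vertex Sets with Random Lines}\label{sec:hit}

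\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Let $\Gamma=\{(x,v(x)):x\in I,\ v\in B\}$. For $x\in I$, the class $V_{x,y}$ meets $B$ exactly when $(x,y)\in\Gamma$. Each $v\in B$ contributes $k\lambda$ points to $\Gamma$ and shares at most $k-1$ of them with each other member of $B$. So at least $\lambda$ of its points are shared with no other member, and $|\Gamma|\ge\lambda^2$.

For uniform $a,b\in\F_q$, let $\xi$ count the $x\in I$ with $(x,ax+b)\in\Gamma$. The values $ax+b$ are uniform and pairwise independent. Hence $\mathbb{E}\xi=|\Gamma|/q\ge\lambda^2/q=2^r$ and $\operatorname{Var}\xi\le\mathbb{E}\xi$. Chebyshev's inequality gives
\[
\Pr[\xi=0]\le\frac{\operatorname{Var}\xi}{(\mathbb{E}\xi)^2}\le2^{-r}.
\]
The $k$ lines of a seed are independent, so they all fail with probability at most $2^{-rk}\le1/(200n)$.
\end{proof}

\section{Edit Distance, Longest Common Subsequence and Discrete Fr\'echet Distance}

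We now derive Theorem~\ref{thm:other} from Lemmas~\ref{lem:push} and~\ref{lem:read}.

\subsection{Weighted paths in grids}

Let $L=2^\ell$ be the least power of two that is at least $2n$. A \emph{grid} has a vertex $(i,a)$ for each \emph{layer} $0\le i\le L$ and \emph{position} $-n\le a\le n$. Its edges have the form $(i,a)\to(i+1,a')$ with $|a-a'|\le1$, and they carry nonnegative integer weights.

\begin{lemma}\label{lem:grid}
Let $p\le\poly(n)$ be prime, and suppose we have an oracle for the weights modulo $p$. The total weight of the paths from $(0,0)$ to a given vertex $v$ in layer $L$ can be computed modulo $p$ in time $O(n^{3+\eps/2})$, with $O(\log n)$ workspace and $\frontier$ catalytic space.
\end{lemma}

\begin{proof}
Take $r$ from~\eqref{eq:params}, and set $w=L/2^r$, $N=3w$ and $\pi(i,a)=a\bmod N$. An interval of at most $3w$ consecutive vertices in one layer is then a class. The number we want is the value of a program with a single push, whose matrix is $\calW_\ell[\{(0,0)\},\{v\}]$.

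For intervals $X$ in layer $i$ and $Y$ in layer $i+2^j$, we choose a cut in layer $i+2^{j-1}$.
\begin{itemize}
\item If $2^j>w$, split the whole layer into $O(2^r)$ intervals of size at most $w$.
\item If $2^j\le w$, take the single interval of positions within distance $2^{j-1}$ of a position of $X$. It contains every midpoint and has size at most $|X|+2^j$.
\end{itemize}
Every interval that arises has size at most $w+(w+w/2+\dots+2)<3w$, so it is a class. The first case occurs on only $r$ levels, and therefore
\[
\prod_{j=1}^{\ell}4C_j=L^2\cdot2^{r^2+O(r)}=n^{2+\eps/7+o(1)}.
\]
Now apply Lemmas~\ref{lem:cells}, \ref{lem:push} and~\ref{lem:read}, with $T=\tO(w)$ and $(\ell+2)N=O(n\log n/2^r)$ cells.
\end{proof}

\subsection{Computing the three distances}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Embed a weighted alignment graph in a grid by $(i,j)\mapsto(i+j,i-j)$. Subdivide the diagonal edge leaving $(i,j)$ at $(i+j+1,i-j)$, which is unused by parity, and give its second half weight $1$. Join the image of $(n_1,n_2)$ to layer $L$ by a path of weight-$1$ edges. Lemma~\ref{lem:grid} now computes the total weight of all alignments modulo $p$.

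Let $\mathcal{P}$ be the set of the first $4n$ primes above $2n+1$. By Proposition~\ref{prop:primes}, they are all $O(n\log n)$. There are at most $3^{2n}<2^{4n}$ alignments. So a set of alignments is empty if and only if its size is divisible by every prime in $\mathcal{P}$.

\emph{Discrete Fr\'echet distance.} Given $\theta$, let an edge into $(i,j)$ have weight $1$ if $i,j\ge1$ and $\mathrm{dist}(x_i,y_j)\le\theta$, and weight $0$ otherwise. The total weight counts the alignments that witness $\dfd(x,y)\le\theta$. Hence $4n$ calls to Lemma~\ref{lem:grid} decide this inequality. For distances in $\{0,\dots,\poly(n)\}$, binary search on $\theta$ takes total time $O(n^{4+\eps})$. For general distances, try every $\mathrm{dist}(x_i,y_j)$ as $\theta$, representing it by the pair $(i,j)$, and keep the least one that succeeds. This takes polynomial time.

\emph{Edit distance and longest common subsequence.} For $\ed$, give matches cost $0$ and all other edges cost $1$. For $\lcs$, do the opposite. Let $c_d$ be the number of alignments of total cost $d$. We want the least $d$ with $c_d\ne0$ for $\ed$, and the greatest for $\lcs$.

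If each edge has weight $z^{\text{cost}}$, the total weight is $F(z)=\sum_{d=0}^{2n}c_dz^d$. In $\F_p$, the sum $\sum_{z\ne0}z^e$ equals $-1$ for $e=0$ and vanishes for $0<|e|<p-1$. Hence, for $p\in\mathcal{P}$ and $0\le d\le2n$,
\[
c_d\equiv-\sum_{z=1}^{p-1}z^{-d}F(z)\pmod p .
\]
We accumulate this sum in the workspace, and test whether $c_d=0$ by going through $\mathcal{P}$. Over all $d$, $p$ and $z$ we make $O(n^3\log n)$ calls to Lemma~\ref{lem:grid}, for a total time of $O(n^{6+\eps})$.

In all three algorithms the calls reuse the same catalytic space, and only $O(\log n)$ bits are kept between calls.
\end{proof}

\appendix

\section{Catalytic Cells Modulo \texorpdfstring{$p$}{p}}\label{app:cells}

We use the common shift of Cook and Pyne~\cite{CP} in place of the compressed linked list of~\cite{CDKMR}. As Edenhofer~\cite{Ede} remarks, a good shift can be found deterministically.

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
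Let $\kappa=\lceil\log((M+1)p)\rceil$, and read the tape as $M$ words $z_1,\dots,z_M$ of $\kappa$ bits each. One of the $M+1$ intervals $[jp,(j+1)p)$, $0\le j\le M$, contains none of the words. Find it by exhaustive search in time $\tO(M^2)$, and keep $\beta=(j+1)p$ in the workspace. Then $(z_i-\beta)\bmod2^\kappa<2^\kappa-p$ for every $i$.

Write $(z_i-\beta)\bmod2^\kappa=a_ip+b_i$ with $0\le b_i<p$, and let $b_i$ be the value of cell $i$. To store a new value $b$, replace $z_i$ by $(a_ip+b+\beta)\bmod2^\kappa$. Since $a_ip+b<2^\kappa$, the cell now reads $b$ and $a_i$ is unchanged. Restoring the value therefore restores the word.
\end{proof}

\end{document}
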